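\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ov}{\mathscr{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the inverse Gamma law\\ for diagonal overlaps of Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgade and Dubach proved that the squared condition number of a bulk eigenvalue of a complex Ginibre matrix, once rescaled, converges to an inverse Gamma variable with parameter $2$. We give an elementary proof, which bounds the overlap from above in the stochastic order and bounds its mean from below. It yields:
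\begin{enumerate}
\item[(i)] the limit law, uniformly up to any distance $\gg N^{-1/2}$ from the edge;
\item[(ii)] an explicit error bound in ${\rm L}^1$ for finite $N$, and estimates on both tails.
\end{enumerate}
The argument is self-contained and does not even use the joint density of the eigenvalues.
\end{abstract}

\noindent{\it Keywords}: Ginibre ensemble, eigenvector overlaps, condition number, stochastic order.

\section{Introduction}

\subsection{The Ginibre ensemble.}
Let $G$ be an $N\times N$ matrix, $N\geq2$, whose entries are independent with density $\frac N\pi e^{-N|u|^2}$ on $\C$. Its eigenvalues are almost surely distinct, and for large $N$ they fill the unit disk \cite{Gin}. We label them $\lambda_1,\dots,\lambda_N$ in a uniformly random order.

\subsection{Overlaps.}
Choose eigenvectors with $GR_i=\lambda_iR_i$, $L_i^\tp G=\lambda_iL_i^\tp$ and $L_i^\tp R_i=1$. The diagonal overlap
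$$
\Ov_{ii}=\|R_i\|^2\|L_i\|^2
$$
is the square of the condition number of $\lambda_i$. It does not change when $G$ is multiplied by a nonzero scalar or conjugated by a unitary matrix.

\subsection{Statistics of overlaps.}
Chalker and Mehlig \cite{CM,MC} found that $\E(\Ov_{11}\mid\lambda_1=z)\sim N(1-|z|^2)$ for $|z|<1$, and Walters and Starr \cite{WS} made this rigorous for all such $z$. The limit law is due to Bourgade and Dubach \cite[Theorem 1.1]{BD}. They factorize $\Ov_{11}$ given the whole spectrum and solve the case $z=0$ with a version of Kostlan's theorem. They then reach other points through the local circular law, moment bounds for the characteristic polynomial, and an approximate translation invariance of conditioned determinantal processes.

Fyodorov \cite{Fyo} gave a second proof. He computes the exact joint density of $(\lambda_1,\Ov_{11})$ by supersymmetry and computer algebra, and takes its limit at fixed $z$ by Laplace's method. Fyodorov, Grela and Strahov \cite{FGS} evaluated the underlying average again, by group and contour integrals. Osman \cite{Osm} adapted Fyodorov's approach to prove universality of the limit. Other integrable ensembles are treated in \cite{Dub}, and the case $|z|>1$ in \cite{DFT}.

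\subsection{Main results.}
Let $\gamma_a$ denote a random variable with density $s^{a-1}e^{-s}/\Gamma(a)$ on $(0,\infty)$.

\begin{theorem}[Inverse Gamma law, with a rate]\label{thm:main}
Assume $N(1-|z|^2)\geq4$. Conditionally on $\lambda_1=z$, the overlap $\Ov_{11}$ can be coupled with a variable $\gamma_2$ so that
\begin{equation}\label{eqn:main}
\E\left|\frac{\Ov_{11}}{N(1-|z|^2)}-\frac1{\gamma_2}\right|\leq\frac{8}{N(1-|z|^2)^2}.
\end{equation}
In particular, for any $\kappa>0$, uniformly in $|z|<1-N^{-\frac12+\kappa}$ and conditionally on $\lambda_1=z$,
\begin{equation}\label{eqn:law}
\frac{\Ov_{11}}{N(1-|z|^2)}\overset{(\rm d)}{\longrightarrow}\frac1{\gamma_2}\qquad\text{as }N\to\infty.
\end{equation}
\end{theorem}

Statement (\ref{eqn:law}) is \cite[Theorem 1.1]{BD}. As there, uniformity means convergence along every sequence $(z_N)$ in the given range. The bound (\ref{eqn:main}) gives convergence, together with that of the mean, as soon as $\sqrt N(1-|z_N|)\to\infty$. This condition cannot be relaxed, since another limit appears at distance of order $N^{-1/2}$ from the unit circle \cite{Fyo}.

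The proof also gives tail estimates of the kind used in \cite[Corollary 1.2]{BD} to bound the extreme condition numbers. The off-diagonal overlaps studied in \cite{BD} are not considered here.

\begin{corollary}[Tails]\label{cor:tails}
If $m=N(1-|z|^2)\geq4$, then for all $t>0$,
$$
\PP(\Ov_{11}\leq t\mid\lambda_1=z)\leq\PP\Big(\gamma_4\geq\frac{m-2}{t}\Big),
\qquad
\PP(\Ov_{11}\geq t\mid\lambda_1=z)\leq\frac{m^2+4N}{2t^2}.
$$
\end{corollary}

\subsection{About the proof.}
A Gaussian change of variables shows that, given $\lambda_1=z$, the density of $1/\Ov_{11}$ is proportional to
$$
y(1-y)^{N-2}e^{N|z|^2y}\,Q(y),\qquad 0<y<1,
$$
where $Q(y)$ is the fourth moment of a random determinant. Evaluating $Q$ and finding its asymptotics is the hard part of \cite{Fyo}. We do neither, and only use that $Q$ is nondecreasing. Deleting $Q$ therefore produces a variable stochastically larger than $\Ov_{11}$. Its mean barely exceeds that of $\Ov_{11}$, and two ordered variables with close means are close in ${\rm L}^1$.

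Several ingredients are known, and we reprove them. Proposition \ref{prop:schur} is the partial Schur decomposition of Edelman, Kostlan and Shub \cite{EKS}, in the form applied to overlaps in \cite{Fyo}. The formula in Proposition \ref{prop:mean} is in \cite[Section 2.3]{BD}, following \cite{CM,WS}; the Schur complement used to prove it also appears in \cite{BBP}. The above shape of the density, with $Q$ an explicit quadratic polynomial, is \cite[Theorem 2.3]{Fyo}. The idea of replacing Fyodorov's Laplace transform by a change of variables is Osman's \cite[Section 3]{Osm}. What appears to be new is the use of monotonicity and a first moment in place of all asymptotic analysis, and the resulting bound (\ref{eqn:main}).

\subsection{Notation.}
We write
$$
n=N-1,\qquad \zeta=\sqrt N z,\qquad x=|\zeta|^2,\qquad m=N-x=N(1-|z|^2).
$$
A standard Gaussian vector or matrix has independent entries with density $\pi^{-1}e^{-|u|^2}$. We let $X_k$ be a standard Gaussian $k\times k$ matrix, and set
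$$
A=X_n-\zeta,\qquad D_k=\E|\det(X_k-\zeta)|^2 .
$$
Norms are Euclidean, also for matrices. Conditional laws given $\lambda_1=z$ are taken in their unique version that is weakly continuous in $z$; this is the version used in \cite{BD}. Finally, $V\preceq V'$ means that $\PP(V>s)\leq\PP(V'>s)$ for all $s$.

\section{Diagonal overlaps}

We first represent the conditioned overlap with Gaussian variables. From this representation we obtain its mean and the shape of its density, and then the theorem.

\subsection{The overlap given one eigenvalue.}

\begin{proposition}\label{prop:schur}
Let $w\in\C^n$ be standard Gaussian and independent of $A$. For any $z\in\C$ and measurable $f\geq0$,
\begin{equation}\label{eqn:schur}
\E\big(f(\Ov_{11})\mid\lambda_1=z\big)=\frac1{D_n}\,\E\Big(|\det A|^2\,f\big(1+\|A^{-1}w\|^2\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We work with $X_N=\sqrt N G$. For $\lambda\in\C$, $v,w\in\C^n$ and $M\in\C^{n\times n}$, let
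$$
T=\begin{pmatrix}\lambda&w^\tp\\0&M\end{pmatrix},\qquad
P_v=\begin{pmatrix}1&0\\v&I\end{pmatrix},\qquad
\Phi(v,T)=P_vTP_v^{-1}.
$$
The preimages of a matrix under $\Phi$ correspond to its eigenvectors of the form $(1,v^\tp)^\tp$. So almost every matrix has exactly $N$ preimages, one for each eigenvalue $\lambda$. We have
$$
P_v^{-1}(\rd\Phi)P_v=\rd T+(\rd P_v)T-T(\rd P_v).
$$
The lower left block of this matrix is $(\lambda-M)\rd v$, and its other blocks are those of $\rd T$ plus terms in $\rd v$. Conjugation by $P_v$ has determinant $1$, so the holomorphic map $\Phi$ has real Jacobian $|\det(M-\lambda)|^2$. Denote by $\Ov(B,\lambda)$ the overlap of a simple eigenvalue $\lambda$ of a matrix $B$. For measurable $F\geq0$, the change of variables formula gives
$$
N\,\E F(\sqrt N\lambda_1,\Ov_{11})=\pi^{-N^2}\iint F\big(\lambda,\Ov(\Phi(v,T),\lambda)\big)\,|\det(M-\lambda)|^2e^{-\|\Phi(v,T)\|^2}\,\rd T\,\rd v .
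$$

For fixed $v$, write $P_v=US$ with $U$ unitary and $S$ upper triangular. The factor $U$ affects neither the overlap nor the norm. The linear substitution $T\to S^{-1}TS$ preserves the block form of $T$, as well as $\lambda$ and $\det(M-\lambda)$, and its Jacobian depends only on $v$. Hence, for a constant $c_N$ that does not depend on $F$,
$$
\E F(\sqrt N\lambda_1,\Ov_{11})=c_N\int F\big(\lambda,\Ov(T,\lambda)\big)\,|\det(M-\lambda)|^2e^{-|\lambda|^2-\|w\|^2-\|M\|^2}\,\rd\lambda\,\rd w\,\rd M .
$$
The right and left eigenvectors of $T$ for $\lambda$ are $e_1$ and $(1,w^\tp(\lambda-M)^{-1})^\tp$, so $\Ov(T,\lambda)=1+\|(M^\tp-\lambda)^{-1}w\|^2$. Replacing $M$ by $M^\tp$ and fixing $\lambda=\zeta$ gives (\ref{eqn:schur}). For bounded continuous $f$, the right side of (\ref{eqn:schur}) is continuous in $z$ by dominated convergence.
\end{proof}

\subsection{The mean.}

\begin{proposition}\label{prop:mean}
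For any $z\in\C$, we have $\E(\Ov_{11}\mid\lambda_1=z)=m+x^N/D_n\geq m$.
\end{proposition}

\begin{proof}
Split off the first row and column of $X_N-\zeta$:
$$
\det(X_N-\zeta)=\det\begin{pmatrix}g-\zeta&u^\tp\\w&A\end{pmatrix}=(g-\zeta-u^\tp A^{-1}w)\det A .
$$
Take the squared modulus and average over the standard Gaussians $g,u$ first. By (\ref{eqn:schur}),
$$
D_N=\E\Big(|\det A|^2\big(x+1+\|A^{-1}w\|^2\big)\Big)=D_n\big(x+\E(\Ov_{11}\mid\lambda_1=z)\big).
$$
On the other hand, $\det(X_k-\zeta)$ expands into distinct products of distinct entries of $X_k$. These products are orthonormal in ${\rm L}^2$, and $\binom kj(k-j)!$ of them have coefficient $\pm\zeta^j$. Thus $D_k=k!\sum_{j=0}^kx^j/j!$, so that $D_N=ND_n+x^N$.
\end{proof}

\subsection{The density, up to a monotone factor.}
For $y>0$, define
$$
q(y)=y(1-y)^{N-2}e^{xy}\,\mathbf 1_{y<1},\qquad
Q(y)=\E\big|\det\big(X_n-\zeta\,{\rm diag}(\sqrt y,1,\dots,1)\big)\big|^4 .
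$$

\begin{proposition}\label{prop:density}
Conditionally on $\lambda_1=z$, the density of $1/\Ov_{11}$ is proportional to $q(y)Q(y)$. The function $Q$ is nondecreasing.
\end{proposition}

\begin{proof}
In (\ref{eqn:schur}), substitute $w=A\xi$, which has real Jacobian $|\det A|^2$:
$$
\E\big(f(\Ov_{11})\mid\lambda_1=z\big)=\frac1{\pi^nD_n}\int_{\C^n}f(1+\|\xi\|^2)\,\E\big(|\det A|^4e^{-\|A\xi\|^2}\big)\,\rd\xi .
$$
The law of $A$ is invariant under unitary conjugation, so the inner expectation depends only on $t=\|\xi\|^2$, and we may take $\xi=\sqrt t\,e_1$. Hence $\Ov_{11}-1$ has density proportional to
$$
t^{n-1}\,\E\big(|\det A|^4e^{-t\|a\|^2}\big),
$$
where $a$ is the first column of $A$. This column is independent of the others and has density $\pi^{-n}e^{-\|a+\zeta e_1\|^2}$. Set $y=1/(1+t)$ and $a=\sqrt y\,b$. Then
$$
t\|a\|^2+\|a+\zeta e_1\|^2=\|b+\sqrt y\,\zeta e_1\|^2+x(1-y).
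$$
Passing from $a$ to $b$ produces a factor $y^n$ from the volume element and a factor $y^2$ from $|\det A|^4$, so that
$$
\E\big(|\det A|^4e^{-t\|a\|^2}\big)=y^{n+2}e^{-x(1-y)}Q(y).
$$
Since $t^{n-1}|\rd t|=(1-y)^{n-1}y^{-n-1}|\rd y|$, the first claim follows.

By linearity in the first column, the determinant defining $Q$ equals $\alpha+\sqrt y\,\beta$, where $\alpha$ is linear in the first column of $X_n$ and $\beta$ does not involve that column. Changing the sign of that column shows that $(-\alpha,\beta)$ has the same law as $(\alpha,\beta)$. Therefore $s\mapsto\E|\alpha+s\beta|^4$ is even. It is also convex, hence nondecreasing for $s\geq0$.
\end{proof}

\subsection{The limit law in the bulk.}
We use the standard fact that multiplying a density by a monotone function moves it in the stochastic order. It is recalled in Lemma \ref{lem:order} below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
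We condition on $\lambda_1=z$ throughout. Let $\wt Y$ have density proportional to $q$, and let $\wt\Ov=1/\wt Y$.

\medskip
\noindent{\it First step: a common upper bound.}
Proposition \ref{prop:density} gives $\wt Y\preceq1/\Ov_{11}$. Moreover,
\begin{equation}\label{eqn:q}
q(y)=ye^{-(m-2)y}\cdot\big((1-y)e^y\big)^{N-2}\mathbf 1_{y<1}.
\end{equation}
The first factor is proportional to the density of $\gamma_2/(m-2)$, and the second is nonincreasing. So $\wt Y\preceq\gamma_2/(m-2)$. We realize the three variables by applying their quantile functions to one uniform variable. Then, almost surely,
\begin{equation}\label{eqn:coupling}
\Ov_{11}\leq\wt\Ov\qquad\text{and}\qquad\frac{m-2}{\gamma_2}\leq\wt\Ov .
\end{equation}

\noindent{\it Second step: the mean of the upper bound.}
On $(0,1)$ we have
$$
\frac{\rd}{\rd y}\Big(y(1-y)^{N-1}e^{xy}\Big)=\Big(\frac1y-m-xy\Big)q(y),
$$
and the left side integrates to $0$. Since $\E\wt Y\leq\E\gamma_2/(m-2)=2/(m-2)$, we get
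\begin{equation}\label{eqn:upper}
\E\wt\Ov=m+x\,\E\wt Y\leq m+\frac{2x}{m-2}.
\end{equation}

\noindent{\it Third step: comparison of the means.}
Recall that $\E\gamma_2^{-1}=1$, and that $\E\Ov_{11}\geq m$ by Proposition \ref{prop:mean}. From (\ref{eqn:coupling}) and (\ref{eqn:upper}),
$$
\E\Big|\Ov_{11}-\frac m{\gamma_2}\Big|
\leq\E\big(\wt\Ov-\Ov_{11}\big)+\E\Big(\wt\Ov-\frac{m-2}{\gamma_2}\Big)+\E\frac2{\gamma_2}
\leq4+\frac{4x}{m-2}=\frac{4(N-2)}{m-2}.
$$
For $m\geq4$ this is at most $8N/m$, and dividing by $m$ gives (\ref{eqn:main}). If $|z|<1-N^{-\frac12+\kappa}$ and $N\geq16$, then $m\geq N^{\frac12+\kappa}\geq4$, and the right side of (\ref{eqn:main}) is at most $8N^{-2\kappa}$. This proves (\ref{eqn:law}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
The function $s\mapsto\E|s\alpha+\beta|^4$ is also even and convex, so $Q(y)/y^2=\E|y^{-1/2}\alpha+\beta|^4$ is nonincreasing. By (\ref{eqn:q}), $qQ$ is then $y^3e^{-(m-2)y}$ times a nonincreasing function. Hence $1/\Ov_{11}\preceq\gamma_4/(m-2)$, which is the first bound.

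For the second, let $Z=\int_0^1q$. Since $q(y)\leq y$ by (\ref{eqn:q}), we have
$$
\PP(\Ov_{11}\geq t\mid\lambda_1=z)\leq\PP(\wt Y\leq1/t)\leq\frac1{2Zt^2}.
$$
The derivative of $-(1-y)^{N-1}e^{xy}$ is $\big(\frac{m-1}y+x\big)q(y)$. Integrating over $(0,1)$ and using (\ref{eqn:upper}) with $m\geq4$ gives $1/Z=(m-1)\E\wt\Ov+x\leq m^2+4N$.
\end{proof}

It remains to justify the comparison principle, which is classical (see \cite[Section 1.C]{SS}).

\begin{lemma}\label{lem:order}
Let $V$ and $V'$ have densities $p$ and $hp$ on $(0,\infty)$. If $h$ is nondecreasing, then $V\preceq V'$. If $h$ is nonincreasing, then $V'\preceq V$.
\end{lemma}

\begin{proof}
The function $s\mapsto\PP(V'\leq s)-\PP(V\leq s)=\int_0^s(h-1)p$ vanishes at $0$ and at $\infty$. If $h$ is nondecreasing, this function is first nonincreasing and then nondecreasing, so it is nonpositive. The other case is symmetric.
\end{proof}

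\end{document}
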